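# Horizonless eternal collapse in $f(R)$ gravity and the threshold of quadratic growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an isolated star in metric $f(R)$ gravity can have a homogeneous perfect-fluid core that collapses forever without forming a horizon. We require an exact Schwarzschild exterior, all four junction conditions, and the null, weak, dominant and strong energy conditions at every point. For convex Lagrangians with an Einstein limit that grow like $R^n$, $n>1$, such a star exists if and only if $n\le2$. It then exists for every mass. Starobinsky gravity is the borderline case. The core must be spatially closed and surrounded by an inhomogeneous envelope, so the flat models proposed earlier cannot have these properties. Any sufficiently slow contraction law can be realized, including the law used in those models. The density and the Kretschmann scalar diverge only at infinite comoving time, and no apparent or event horizon forms. For very slow laws the spacetime is future causally geodesically complete. In Starobinsky gravity the core can obey the bag-model equation of state exactly.

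## I. Introduction

Metric $f(R)$ gravity replaces the Ricci scalar in the Einstein–Hilbert action by a function of it [1]. The best known example is $f=R+\alpha R^2$ [2]. The corrections dominate at high curvature, so they may change the outcome of gravitational collapse.

One proposed alternative to a black hole is an eternally collapsing object, which contracts for an infinite time without becoming singular [3]. In general relativity a homogeneous body obeying the strong energy condition cannot do this. In $f(R)$ gravity the main difficulty is the exterior. The extra junction conditions [4] forbid a direct matching of a homogeneous star with varying $R$ to the Schwarzschild metric [5, 6]. Generalized Vaidya exteriors were recently excluded for flat interiors under natural assumptions [7].

Inhomogeneous stars with anisotropic stress and heat flux can be matched. Those of [5, 8] become singular in finite time, while the volume of the conformally flat model of [9] vanishes only asymptotically. Collapse of infinite duration also occurs in effective models of asymptotically safe gravity, with exteriors other than Schwarzschild [10].

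Jaiswal, Kumar, Srivastava and Govender [11], extending [12], proposed an eternal collapse for $f=R+\alpha R^2$ and $f=R^{1+\beta}$. They prescribed the expansion scalar of a flat Friedmann–Lemaître–Robertson–Walker (FLRW) ball. Their model forms an apparent horizon, and they reported a Schwarzschild matching and the validity of all the energy conditions. We shall see that neither of these two properties can hold in that setting.

Here we construct stars that have both properties and no horizon, and we find exactly which growth rates of $f$ allow them. To our knowledge, no earlier model combines an eternally collapsing homogeneous core with a Schwarzschild exterior and all the energy conditions. Our starting point is the known family of Einstein static universes of $R^n$ gravity, with $p/\rho=(2n-3)/3$ [13]. The core drifts along such a family towards zero radius. The main work is to enclose it, since $df/dR$ diverges in the core but must equal $1$ outside, at fixed total mass.

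Section II gives the field equations. Section III discusses the matching and states the theorem. Section IV constructs the solutions, and Sec. V verifies the energy conditions and computes the sound speed. Section VI treats horizons, completeness and the obstruction for $n>2$. Section VII concludes.

## II. Metric formalism and basic equations

We set $8\pi G=c=1$ and measure masses as lengths. The field equations are

$$
F R_{ij}-\tfrac12 f g_{ij}-(\nabla_i\nabla_j-g_{ij}\Box)F=T_{ij},\qquad F=\frac{df}{dR}. \tag{1}
$$

The core has the metric

$$
ds^2=-dt^2+a(t)^2\left(d\chi^2+S_k(\chi)^2d\Omega^2\right), \tag{2}
$$

with $S_k=\sin\chi,\ \chi,\ \sinh\chi$ for $k=1,0,-1$. Put $H=\dot a/a$ and $V=(RF-f)/2$. The expansion scalar is $\Theta=3H$, and $R=6(\dot H+2H^2+k/a^2)$. The source is a perfect fluid with

$$
\rho=3F\left(H^2+\frac{k}{a^2}\right)+3H\dot F-V, \tag{3}
$$

$$
p=V-F\left(2\dot H+3H^2+\frac{k}{a^2}\right)-\ddot F-2H\dot F, \tag{4}
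$$

and $\dot\rho=-3H(\rho+p)$. The Kretschmann scalar is $\mathcal K=12[a^2\ddot a^2+(\dot a^2+k)^2]/a^4$.

**The class of theories.** We call $f$ *admissible with exponent* $n>1$ if:

- $f$ is smooth on an open interval $I\supset[0,\infty)$, with $f(0)=0$, $F(0)=1$, $F>0$ and $dF/dR>0$;
- for some $\alpha>0$, some $n'<n$ and every $j\ge0$,

$$
\frac{d^j}{dR^j}\left(f-\alpha R^n\right)=O(R^{n'-j})\qquad(R\to\infty). \tag{5}
$$

All solutions are required to have $R\in I$, where $V\ge0$ by convexity. An example for each $n>1$ is $f=R+\alpha[(R^2+R_0^2)^{n/2}-R_0^n]$ with $R_0>0$. For $n=2$ this is the Starobinsky model.

**The Einstein frame.** Let $\psi=\ln F$ and $\hat g=Fg$. Equation (1) becomes [1]

$$
\hat G_{ij}=\hat T_{ij}:=\frac{T_{ij}}F+\frac32\left(\psi_{,i}\psi_{,j}-\frac12\hat g_{ij}|d\psi|_{\hat g}^2\right)-U\hat g_{ij},\qquad U=\frac V{F^2}. \tag{6}
$$

We use $\hat g$ only as a tool. The physical metric is always $g$.

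Regard $U$ and $W=R/F$ as functions of $\psi\ge0$. Then $dU/d\psi=W/2-2U$ and $0\le U\le W/2$. Define

$$
\kappa=\frac{2-n}{n-1},\qquad \Gamma=\frac{n-1}{2n}.
$$

By (5) there are constants $P,\theta>0$ such that

$$
e^{-\kappa\psi}W=P+O(e^{-\theta\psi}),\qquad U/W=\Gamma+O(e^{-\theta\psi}), \tag{7}
$$

and these relations may be differentiated. For $n\le2$ it follows that

$$
\kappa\ge0,\qquad 0<\Gamma\le\tfrac14,\qquad dU/d\psi\ge-CWe^{-\theta\psi}. \tag{8}
$$

## III. Matching conditions

A matching without surface layers requires continuity of the induced metric, the extrinsic curvature, $R$, and the normal derivative of $R$ [4].

Suppose that (2) is joined directly to the Schwarzschild metric. Continuity of $R$ and homogeneity give $R=0$ throughout the ball, as noted in [5–7]. Equation (1) is then Einstein's equation. The strong energy condition gives $\ddot a\le0$, and the collapse ends in finite time. The core therefore needs an envelope. Our metrics will be $C^\infty$, so all four junction conditions hold across every hypersurface.

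**Definition.** An *eternally collapsing star* of mass $M$ is a smooth, spherically symmetric solution of (1) with these properties.

1. It contains a comoving ball $\chi\le\chi_0$ of (2) for all $t\ge t_0$, with $\rho>0$, $\dot a<0$, and $a\to0$ as $t\to\infty$.
2. Outside some sphere it is the Schwarzschild solution of mass $M$.
3. $T_{ij}$ obeys the null, weak, dominant and strong energy conditions everywhere.
4. There is no event horizon: every outgoing radial light ray reaches infinity in the Schwarzschild region.

**Theorem.** *Let $f$ be admissible with exponent $n$, and let $M>0$. An eternally collapsing star of mass $M$ exists if and only if $n\le2$. Its core always has $k=1$.*

*If $n\le2$, every law $a(t)$ that is slow in the sense of (10) below is, from some time on, the scale factor of the core of such a star. The star can be chosen with the following properties.*

*(a) The spacetime is $[\tau_0,\infty)\times\mathbb R^3$, and the slices of constant $\tau$ are Cauchy surfaces. No symmetry sphere is trapped or marginally trapped.*

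*(b) In the core, $\rho\sim\frac12f(6/a^2)$ and $\mathcal K\sim12/a^4$. The fluid is barotropic, and both $p/\rho$ and $dp/d\rho$ tend to $(2n-3)/3$.*

*(c) If $\int^\infty\exp(-|\ln a|^K)\,dt=\infty$ for every $K>0$, then every causal geodesic is future complete.*

## IV. Physical analysis of the collapsing star

### A. Spatial curvature and the choice of expansion scalar

**Proposition 1.** *Let $k\le0$, $F>0$, $V\ge0$ and $\rho+3p\ge0$ on $[t_0,t_1)$. Suppose that $\rho_0>0$ and $\dot a_0<0$, where the subscript denotes values at $t_0$. Then*

$$
t_1-t_0\le\sqrt{3F_0/\rho_0}. \tag{9}
$$

*Proof.* While $\dot a<0$ we have $d(a^2\rho)/dt=-a\dot a(\rho+3p)\ge0$. Equation (3) then gives

$$
3\dot a\,\frac{d(aF)}{dt}=a^2(\rho+V)-3kF\ge a_0^2\rho_0 .
$$

Hence $\dot a$ never reaches zero, and the positive functions $a$ and $aF$ both decrease. By the Cauchy–Schwarz inequality,

$$
(t_1-t_0)\,a_0\sqrt{\rho_0/3}\le\left(\int|da|\right)^{1/2}\left(\int|d(aF)|\right)^{1/2}\le a_0\sqrt{F_0}.\qquad\square
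$$

Thus an eternally collapsing core has $k=1$. Both models of [11] have $k=0$, $F>0$ and $V\ge0$ at late times, so they cannot combine positive density with the strong energy condition. The discrepancy comes from a sign in the density. Setting $\alpha=0$ in the Model 1 formula of [11] gives $-\Theta^2/3$ instead of $\Theta^2/3$.

From now on $k=1$. Let $\eta$ be conformal time, $d\eta=dt/a$, and put $\mathcal H=\partial_\eta\ln a=\dot a$. A smooth positive function with $\dot a<0$ and $a\to0$ as $t\to\infty$ is called *slow* if, for some $\sigma>0$,

$$
|\mathcal H|\le Ca^\sigma,\qquad|\partial_\eta^j\mathcal H|\le C_j\,a^\sigma|\mathcal H|\quad(j\ge1). \tag{10}
$$

Since $\partial_\eta=a\,d/dt$, this holds with $\sigma=1/2$ whenever $|H|$ and each $|H^{-1}d^jH/dt^j|$ are bounded by powers of $|\ln a|$. Table I gives three examples.

**Table I.** Slow contraction laws.

| $\Theta$ | Scale factor | Feature |
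|---|---|---|
| $-16\gamma t^3/(24\gamma t+15)$ | $\ln a\sim-2t^3/27$ | the law of [11, 12] |
| $-3H_0$ | $a\propto e^{-H_0t}$ | includes the bag-model core of Sec. V B |
| $-3/(t\ln t)$ | $a\propto1/\ln t$ | satisfies the condition in (c) |

Until Sec. VI C we assume $1<n\le2$.

### B. A family of static configurations

We first build a static solution with an infinitely long throat, down which $F\to\infty$. We then cut the throat at a depth proportional to a parameter $\lambda$ and close it with a core. The constants are chosen in the order $\varepsilon$, $r_0$, $\delta$, each small in terms of the preceding ones. Finally $\lambda$ is taken large.

Consider

$$
g=e^{-\psi}\left[-N^2d\tau^2+r^2(d\xi^2+d\Omega^2)\right], \tag{11}
$$

where $\psi\ge0$, $N$ and $r$ depend on $\xi$. The physical areal radius is $\mathcal R=re^{-\psi/2}$. With a prime for $d/d\xi$, set

$$
x=(\ln r)',\qquad z=(\ln N)',\qquad w=-\psi'.
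$$

For the metric $\hat g$ in brackets, the orthonormal components of the Einstein tensor are

$$
r^2\hat G_{00}=1-x^2-2x',\qquad r^2\hat G_{11}=x^2+2xz-1,\qquad r^2\hat G_{22}=z'+z^2+x'.
$$

Also $r^2\hat\Box\psi=-w'-(x+z)w$, and $e^{-\psi}R[g]=\hat R+3\hat\Box\psi-\frac32|d\psi|^2_{\hat g}$. Hence $F(R[g])=e^\psi$ holds exactly when

$$
\left(z+2x+\tfrac32w\right)'=1-z^2-xz-x^2-\tfrac32(x+z)w-\tfrac34w^2-\tfrac12r^2W. \tag{12}
$$

Given $r$ and $\psi$, this is a Riccati equation for $z$.

Let a bar denote multiplication by $\mathcal R^2e^{-\psi}$, and let $p_r,p_t$ be the radial and tangential pressures. When (12) holds, (6) gives

$$
\begin{aligned}
\nu&:=\bar\rho+\bar p_r=2xz-2x'-\tfrac32w^2,\\
D&:=\tfrac12(\bar\rho-\bar p_r)=1-x^2-xz-x'-r^2U,\\
\bar T&:=-\bar\rho+\bar p_r+2\bar p_t=-3w'-3(x+z)w-2r^2\,dU/d\psi .
\end{aligned} \tag{13}
$$

Put $S=\nu+2D+\bar T$. Then

$$
\bar\rho-\bar p_t=\tfrac12(\nu-\bar T),\qquad\bar\rho+\bar p_t=D+\tfrac12S,\qquad\bar\rho+\bar p_r+2\bar p_t=S .
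$$

All four energy conditions therefore hold wherever the *margin*

$$
\mu=\min\{\nu,\ \nu-\bar T,\ D,\ S\}
$$

is nonnegative.

**The throat.** Let $b(\xi)=(1+\xi^2)^{-5/8}$. This function is integrable, and $|b'|\le\frac58b$. Choose smooth nonincreasing functions $\Psi$ and $\Phi$ such that:

- $\Psi(\xi)=|\xi|^{1/4}$ for $\xi\le-1$, and $\Psi=0$ for $\xi\ge0$;
- $\Phi(y)=2$ for $y\le-3$, and $\Phi(y)=|y|^{1/4}$ for $-2\le y<0$.

For $1\le\lambda\le\infty$ define

$$
\psi_\lambda=\begin{cases}\varepsilon^2\Psi(\xi),&\xi\ge-2\lambda,\\ \varepsilon^2\lambda^{1/4}\Phi(\xi/\lambda),&\xi\le-2\lambda,\end{cases}
\qquad
\ln r_\lambda=\ln r_0+\varepsilon\int_{-\infty}^\xi b-\frac\kappa2\psi_\lambda . \tag{14}
$$

Thus $x=\varepsilon b+\kappa w/2$. The exponents make $\psi_\infty$ unbounded while its gradient energy $w^2$ decays faster than $b$. Write $J_\lambda=[-5\lambda,1]$ and $J_\infty=(-\infty,1]$.

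**Lemma 1.** *Let $\varepsilon$, and then $r_0$, be small enough, independently of $\lambda$. If a solution $z$ of (12) with the profiles (14) lies in $[\frac34,3]$ at a point of $J_\lambda$, it remains there to the right of that point in $J_\lambda$. There it satisfies $\mu\ge\varepsilon b/6$. The difference of two such solutions decays at least at the rate $e^{-3\xi/2}$.*

*Proof.* We have $0\le w\le C\varepsilon^2(1+|\xi|)^{-3/4}$ and $|w'|\le C\varepsilon^2(1+|\xi|)^{-7/4}$. Also $\psi_\lambda\ge\varepsilon^2(2|\xi|/5)^{1/4}$ for $-5\lambda\le\xi\le-1$. Together with (7), these give on $J_\lambda$

$$
|w'|+w^2\le C\varepsilon^2b,\qquad r^2W\le Cr_0^2,\qquad e^{-\theta\psi}\le C_\varepsilon b,
$$

where $C$ is independent of $\varepsilon$, $r_0$ and $\lambda$.

For $z\in[\frac34,3]$, Eq. (12) reads $z'=1-z^2+O(\varepsilon)+O(r_0^2)$, so this interval is forward invariant. Two solutions satisfy

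$$
(z_1-z_2)'=-\left(z_1+z_2+x+\tfrac32w\right)(z_1-z_2),
$$

which gives the decay. From (13) and (8),

$$
\nu\ge2\varepsilon b\left(\tfrac34-\tfrac58\right)-C\varepsilon^2b,\qquad\bar T\le C\varepsilon^2b+C_\varepsilon r_0^2b .
$$

Finally, $D=1$ and $S=2$ up to $O(\varepsilon)+O(r_0^2)$. This proves the bound on $\mu$. $\square$

For $\lambda=\infty$, take the solutions with $z(-j)=1$ and let $j\to\infty$. By the lemma they converge to a solution $z_\infty$ on $J_\infty$ with values in $[\frac34,3]$.

The matter in this throat has $p_r\approx-\rho$ and $p_t\approx\rho$. In the Einstein frame it resembles the throat of a nearly extremal charged body [14].

**The exterior.**

**Lemma 2.** *If $r_0$ is small enough in terms of $M$, the solution $(\psi_\infty,r_\infty,z_\infty)$ on $\xi\le\frac12$ extends smoothly to all $\xi$. The extension has $\psi=0$, $x>0$ and $\mu\ge0$ for $\xi\ge\frac12$. For large $\xi$ it is the Schwarzschild solution of mass $M$.*

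*Proof.* Where $\psi=0$ we have $W=U=\bar T=0$. We may then prescribe $\nu(\xi)$ freely and solve

$$
(\ln r)'=x,\qquad x'=xz-\tfrac12\nu,\qquad z'=\nu+1-x^2-3xz-z^2. \tag{15}
$$

Here

$$
\bar p_r=x^2+2xz-1,\qquad(r^2\bar p_r)'=r^2\nu\,(x-z), \tag{16}
$$

and $\mu\ge0$ whenever $\nu\ge\max(0,2\bar p_r)$.

At $\xi=\frac12$ we have $x>0$, $z>0$ and $\bar p_r<0$. Cut $\nu$ off smoothly to zero, over an interval so short that these inequalities persist. Beyond it the solution is Reissner–Nordström:

$$
r^2\bar p_r=-Q^2,\qquad x^2=1-\frac{2m}r+\frac{Q^2}{r^2},\qquad xz=\frac{mr-Q^2}{r^2},
$$

with constants $0<m,Q\le Cr_0$. The inequality $mr>Q^2$ holds initially and persists as $r$ grows. So $x$ increases, and the solution reaches every larger radius.

At a radius $r_1=r(\xi_1)$ insert a layer

$$
\nu=\frac{\nu_0}d\,\varphi\!\left(\frac{\xi-\xi_1}d\right).
$$

Here $\varphi\ge0$ is smooth, is supported in $[0,1]$, has integral $1$, and first increases and then decreases. Write (15) in the variable $(\xi-\xi_1)/d$. The exit values then depend smoothly on $(\nu_0,r_1,d,m,Q^2)$, including at $d=m=Q=0$. At that point they are $r=r_1$, $x=1-\nu_0/2$ and $z=\nu_0$, so

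$$
\bar p_r=\nu_0-\tfrac34\nu_0^2,\qquad\tfrac12r(1-x^2)=\tfrac12r_1\left(\nu_0-\tfrac14\nu_0^2\right).
$$

These equal $0$ and $M$ at $\nu_0=4/3$, $r_1=9M/4$, where their Jacobian in $(\nu_0,r_1)$ is $-4/9$. By the implicit function theorem, the same exit values $0$ and $M$ are attained for all small $d,m,Q$, with $x\ge1/4$ in the layer. Outside the layer $\nu=\bar p_r=0$, and the metric is Schwarzschild with mass $M$. We normalize $N\to1$ at infinity.

It remains to check $\nu\ge2\bar p_r$ in the layer. We have $\bar p_r<0$ at entry and $\bar p_r=0$ at exit. Integrating (16) from either end gives

$$
\bar p_r(\xi)\le C\min\left\{\int_{\xi_1}^\xi\nu,\ \int_\xi^{\xi_1+d}\nu\right\}\le Cd\,\nu(\xi).
$$

The last step uses the monotonicity of $\varphi$ on each side of its maximum. The constant is independent of $d$, so it suffices to take $d$ small. $\square$

The outer layer is a smooth version of the known traceless shell with $2M/r=8/9$ [15].

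**The core.** Let $\lambda$ be finite. For $\xi\le-3\lambda$ the field $\psi_\lambda$ has the constant value $\psi_c$. Define $a$ by

$$
F(6/a^2)=e^{\psi_c},\qquad\psi_c=2\varepsilon^2\lambda^{1/4}. \tag{17}
$$

The Einstein static universe of radius $a$ has the form (11) with $z=w=0$ and

$$
r=r_c:=ae^{\psi_c/2}\sin\chi,\qquad\ln\tan(\chi/2)=\xi-\xi_c .
$$

It has $x=\cos\chi$, $x'=-\sin^2\chi$ and $r^2W=6\sin^2\chi$, so it solves (12).

Choose $\xi_c(\lambda)$ so that $r_c=r_\lambda$ at $\xi=-4\lambda$, at an angle $\chi_\lambda<\pi/2$. By (7) and (14), $\chi_\lambda\to\chi_*$, where $6\sin^2\chi_*=Pr_0^2$. Write $s_*=\sin\chi_*$ and $c_*=\cos\chi_*$. We take $r_0$ so small that $s_*^2\le1/10$.

We now round off the corner between the two radii. Let $G$ be smooth and concave, with $G(y)=y$ for $y\le-\delta$ and $G(y)=0$ for $y\ge\delta$. In the *inner layer* $|\xi+4\lambda|\le3\delta$ put

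$$
\ln r=\ln r_\lambda+G(\Delta),\qquad\Delta=\ln(r_c/r_\lambda).
$$

There $\Delta'=\cos\chi-\varepsilon b\ge\frac12$. Hence $r$ joins smoothly to $r_c$ on the left and to $r_\lambda$ on the right. Let $z_\lambda$ be the solution of (12) that vanishes to the left of the layer.

From here on, $c$ and $C$ denote positive constants independent of $\lambda$. We call the interval $-4\lambda-1\le\xi\le-\lambda$ the *strip*.

**Lemma 3.** *For small $\delta$ and large $\lambda$, the solution $z_\lambda$ exists on the strip, and there $\mu\ge c\lambda^{-5/4}$ and $x\ge c\lambda^{-5/4}$. On $[-\lambda-1,-\lambda]$ the difference $z_\lambda-z_\infty$ and each of its $\xi$-derivatives are $O(e^{-\lambda})$.*

*Proof.* In the layer put $h=G'(\Delta)\in[0,1]$ and $Y=-G''(\Delta)\Delta'^2\ge0$. Then

$$
x=h\cos\chi+(1-h)\varepsilon b,\qquad x'=-h\sin^2\chi+(1-h)\varepsilon b'-Y. \tag{18}
$$

Let $\simeq$ denote equality up to $O(\delta)$ and terms that vanish as $\lambda\to\infty$. Viewed as an equation for $z+2x$, Eq. (12) has coefficients bounded independently of $\delta$. Thus $z+2x$ changes by $O(\delta)$ across the layer, and

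$$
x\simeq hc_*,\qquad z\simeq2(1-h)c_*,\qquad r^2W\simeq6s_*^2 .
$$

Substitution in (13), using (7), gives

$$
\begin{aligned}
\nu&\simeq4h(1-h)c_*^2+2hs_*^2+2Y,\\
D&\simeq(2-6\Gamma)s_*^2-(1-h)s_*^2+(1-h)^2c_*^2+Y,\\
S&\simeq12\Gamma s_*^2+2(1-h)\left[(1+h)c_*^2-2s_*^2\right]+4Y .
\end{aligned}
$$

Since $\Gamma\le\frac14$, the expression for $D$ is at least $s_*^2/2-s_*^4/(4c_*^2)\ge s_*^2/4$. The expression for $S$ is at least $12\Gamma s_*^2$. If $h\ge\frac12$, the expression for $\nu$ is at least $s_*^2$.

If $h\le\frac12$, then $z\ge\frac34$. The exact formulas (13) and (18) give $x\ge\varepsilon b$ and $\nu\ge\varepsilon b/4$. Throughout the layer, (8) gives $\bar T\le Ce^{-\theta\psi_c}=o(\lambda^{-5/4})$. This proves the bounds in the layer.

To the left of the layer the same expressions hold with $h=1$, $Y=0$ and $\sin\chi$ in place of $s_*$. On that part of the strip, $\sin\chi$ is bounded below.

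At the right end of the layer $z\simeq2c_*$, which lies inside $[\frac34,3]$. Lemma 1 therefore applies from there on. For $\xi\ge-2\lambda$ the functions $z_\lambda$ and $z_\infty$ solve the same equation, and the decay in Lemma 1 gives the last claim. $\square$

On $[-\lambda-1,-\lambda]$ we interpolate from $z_\lambda$ to $z_\infty$ with a fixed cutoff function of $\xi+\lambda$. We define $N$ by integrating inwards from the solution of Lemma 2. This gives functions $\psi,r,N$ that are smooth in $(\xi,\lambda)$ and **independent of $\lambda$ for $\xi\ge-\lambda$**. In the core $N$ has a constant value $N_c(\lambda)$, with $e^{-C\lambda}\le N_c\le C$.

We need three further bounds.

**(B1)** On the strip, $x,z,w$ and each of their $\xi$-derivatives are bounded uniformly in $\lambda$, and $c\le r^2W\le C$. This follows from the explicit profiles, (7) and (12).

**(B2)** On the strip, $\psi$, $\ln r$, $\ln N$, $\xi_c$ and each of their derivatives in $(\xi,\lambda)$ are bounded by a power of $\lambda$.

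For $\psi$, $r$ and $\xi_c$ this follows from their definitions and (7). Each $\partial_\lambda^jz_\lambda$ vanishes at the left end of the strip and solves a linear equation

$$
y'=-\left(2z+x+\tfrac32w\right)y+\text{source}.
$$

The bracket is positive on the strip, and the source is polynomially bounded by induction on $j$. The strip has length $O(\lambda)$, so the bound follows for $z$ and then for $\ln N$.

**(B3)** Put $\omega=N_ce^{-\psi_c/2}/a$. Then $N/r\ge c\,\omega$ for all $\xi\le-\lambda$. Indeed, $N/r=\omega/\sin\chi$ in the core. It changes by a bounded factor across the inner layer, and $(\ln(N/r))'=z-x>0$ in the throat.

### C. The collapsing solution

Let $a(t)$ be slow. For large $t$, Eq. (17) defines an increasing function $\lambda(t)$, asymptotic to a multiple of $|\ln a|^4$. Define the exterior time $\tau$ by

$$
d\tau=e^{\psi_c/2}\,dt/N_c=d\eta/\omega .
$$

Then $d\tau\ge c\,dt$, so $\tau\to\infty$ with $t$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. Our spacetime is

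$$
g=e^{-\psi}\left[-N^2d\tau^2+r^2\left((d\xi-B\,d\tau)^2+d\Omega^2\right)\right],\qquad B=\zeta(\xi/\lambda)\frac{d\xi_c}{d\tau}, \tag{19}
$$

with $\psi,r,N$ evaluated at $(\xi,\lambda(\tau))$, for $\tau\ge\tau_0$ and $\tau_0$ large.

As in [5, 11], we obtain $T_{ij}$ from (1). Thus (19) is an exact solution with a conserved source. It has three regions.

- To the left of the inner layer, $d\xi-B\,d\tau=d\chi/\sin\chi$. The metric is exactly (2) with $k=1$ and the prescribed $a(t)$. This region has a regular centre and contains the comoving ball $\chi\le\chi_0:=\chi_*/2$.
- For $\xi\ge-\lambda$ the metric is the static solution of Lemmas 1 and 2, with its Schwarzschild exterior.
- The strip joins these two regions and overlaps the first.

## V. Physical viability of the solutions

### A. Energy conditions

For $\xi\ge-\lambda$ the energy conditions hold by Lemmas 1 and 2. On the strip we show that the motion perturbs the stresses by much less than the margin of Lemma 3.

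Write $O(\lambda^{-\infty})$ for a quantity that is $O(\lambda^{-K})$ for every $K$. By (17), $a\le Ce^{-c\lambda^{1/4}}$. Moreover $\lambda=(\psi_c/2\varepsilon^2)^4$, and $\psi_c$ has bounded derivatives as a function of $\ln a$. The slowness condition (10) therefore gives

$$
\partial_\eta^j\lambda=O(\lambda^{-\infty})\qquad(j\ge1). \tag{20}
$$

Fix a point $q$ of the strip, and denote values at $q$ by a subscript. Make the constant rescalings

$$
\tilde g=g/\mathcal R_q^2,\qquad\tilde\tau=(N/r)_q\,(\tau-\tau_q).
$$

On functions of time, $\partial_{\tilde\tau}=\omega\,(r/N)_q\,\partial_\eta$. The prefactor is bounded at $q$ by (B3). The $\lambda$-derivatives of $\ln\omega$ are polynomially bounded by (B2). By (20), every $\tilde\tau$-derivative of $\lambda$ at $q$ is $O(\lambda^{-\infty})$. So are the rescaled shift $\zeta\,d\xi_c/d\tilde\tau$ and all its derivatives.

Now compare $\tilde g$ with the similarly rescaled static solution of Lemma 3, with $\lambda$ frozen at $\lambda_q$. By (B2), their coefficients and derivatives up to order four differ at $q$ by $O(\lambda^{-\infty})$, uniformly on the strip. The interpolation between $z_\lambda$ and $z_\infty$ contributes only $O(e^{-\lambda})$. By (B1), the static coefficients and their derivatives are uniformly bounded.

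The orthonormal components of $\mathcal R_q^2e^{-\psi_q}T_{ij}$ are given by the left side of (1), evaluated for the metric $\tilde g$ and the Lagrangian

$$
\tilde f(\tilde R)=\mathcal R_q^2e^{-\psi_q}f(\tilde R/\mathcal R_q^2).
$$

The static value of $\tilde R$ is $r^2W\in[c,C]$. By (5), $\tilde f$ and each of its derivatives are uniformly bounded near this value. The components are therefore uniformly Lipschitz functions of the metric derivatives up to order four.

Consequently $\bar\rho,\bar p_r,\bar p_t$ differ from their static values by $O(\lambda^{-\infty})$. The only off-diagonal component is a radial flux $\bar\jmath=O(\lambda^{-\infty})$. For large $\lambda$ we have $\bar\rho+\bar p_r>2|\bar\jmath|$, so a radial boost diagonalizes the tensor. The boost changes $\bar\rho$ and $\bar p_r$ by

$$
\tfrac12\left[\sqrt{(\bar\rho+\bar p_r)^2-4\bar\jmath^{\,2}}-(\bar\rho+\bar p_r)\right],
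$$

which is at most $|\bar\jmath|$ in absolute value. In the rest frame of the matter,

$$
\mu\ge c\lambda^{-5/4}-O(\lambda^{-\infty})>0
$$

once $\tau_0$ is large. At each time the strip contains points of the FLRW region. By homogeneity, the same strict inequalities hold throughout the core. Properties 1–3 of the definition are proved.

### B. Equation of state and speed of sound

In the core, $Ra^2/6=1+\partial_\eta\mathcal H+\mathcal H^2$. By (10), $R\sim6/a^2$ and $\partial_\eta\ln R=-2\mathcal H(1+O(a^\sigma))$. The higher derivatives of $\ln R$ are $O(a^\sigma|\mathcal H|)$. Using (5),

$$
\partial_\eta F=-2(n-1+o(1))\mathcal HF,\qquad\partial_\eta^2F,\ \partial_\eta^3F=O(a^\sigma|\mathcal H|F).
$$

Equation (4) reads

$$
p=V-a^{-2}\left[F(1+2\partial_\eta\mathcal H+\mathcal H^2)+\partial_\eta^2F+\mathcal H\,\partial_\eta F\right].
$$

Together with (3), this gives $\rho\sim f(6/a^2)/2$, $\rho+p\sim2F/a^2$ and $p/\rho\to(2n-3)/3$. Also $\mathcal K\sim12/a^4$.

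Differentiating, with $\partial_\eta V=\frac12R\,\partial_\eta F$, we find

$$
\partial_\eta p=(6-4n+o(1))\frac{\mathcal HF}{a^2},\qquad\partial_\eta\rho=(-6+o(1))\frac{\mathcal HF}{a^2}.
$$

Thus $\rho$ increases strictly, $p$ is a function of $\rho$, and $dp/d\rho\to(2n-3)/3$. This proves (b). For $\frac32<n\le2$ the causality criterion $0<dp/d\rho<1$ holds at all late times.

For $f=R+\alpha R^2$ and $a=a_0e^{-H_0t}$, Eq. (3) gives

$$
\rho=\frac{18\alpha}{a^4}+\frac{3-36\alpha H_0^2}{a^2}+3H_0^2 .
$$

The choice $H_0^2=1/(12\alpha)$ yields

$$
\rho=\frac{18\alpha}{a^4}+\frac1{4\alpha},\qquad p=\frac13\left(\rho-\frac1\alpha\right). \tag{21}
$$

This is the bag-model equation of state with bag constant $1/(4\alpha)$. Its squared sound speed is exactly $1/3$.

## VI. Eternal collapse: horizons and singularity analysis

### A. Absence of horizons

Let $e_0$ be the unit normal to the slices of (19), and let $e_1$ be the outward unit radial vector. A symmetry sphere is untrapped if $e_1\mathcal R>|e_0\mathcal R|$. We have $e_1\mathcal R=x+w/2$, and there are three cases.

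- For $\xi\ge-\lambda$, $e_1\mathcal R>0$ and $e_0\mathcal R=0$.
- On the strip, $e_1\mathcal R\ge c\lambda^{-5/4}$ and $e_0\mathcal R=O(\lambda^{-\infty})$.
- In the core, $e_1\mathcal R=\cos\chi\ge\frac12$ and $e_0\mathcal R=\dot a\sin\chi\to0$.

Hence no apparent horizon forms.

An outgoing radial light ray obeys $d\xi/d\tau=B+N/r$. The shift vanishes for $\xi\ge-2\lambda$, and elsewhere $B=\omega\,O(\lambda^{-\infty})$. By (B3), $\xi$ increases along the ray. Since $\lambda\to\infty$, the ray eventually lies in the static region $\xi>-\lambda$. There $d\xi/d\tau$ is a positive continuous function of $\xi$, so the ray reaches infinity. This proves property 4, and hence existence for $n\le2$.

On any bounded interval of $\tau$ the metric is smooth, and it is Schwarzschild outside a compact set. Causal curves then have bounded coordinate speed, so the slices are Cauchy surfaces. This proves (a).

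### B. Geodesic completeness

Use spatial coordinates carried along $e_0$. Then $g=-\mathcal N^2d\tau^2+g_\tau$, with $\mathcal N=Ne^{-\psi/2}\ge e^{-C\lambda}$. For some $K$,

$$
|\partial_\tau\ln\mathcal N|+\tfrac12|\partial_\tau g_\tau|_{g_\tau}\le\lambda^K\frac{d\lambda}{d\tau}. \tag{22}
$$

On the strip this follows from (B2). It extends to the core by homogeneity, and the left side vanishes for $\xi\ge-\lambda$.

Take a future-directed causal geodesic with affine parameter $s$ and spatial velocity $X$. Put $E=\mathcal N^2d\tau/ds$. The geodesic equation gives

$$
\frac{dE}{ds}=\mathcal N\,\partial_\tau\mathcal N\left(\frac{d\tau}{ds}\right)^2-\frac12(\partial_\tau g_\tau)(X,X).
$$

Since $g_\tau(X,X)\le\mathcal N^2(d\tau/ds)^2$, Eq. (22) implies $|d\ln E|\le\lambda^Kd\lambda$. Hence $E\le C\exp(\lambda^{K+1})$. Using $d\tau\ge c\,dt$ and $\lambda\le C|\ln a|^4$, we obtain

$$
ds=\frac{\mathcal N^2}E\,d\tau\ge c\exp\left(-|\ln a|^{K'}\right)dt
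$$

for some $K'$. By (a), $\tau\to\infty$ along every future-inextendible causal geodesic. Its affine length is therefore infinite under the hypothesis of (c), which proves (c).

For $a\propto1/\ln t$ the last integrand eventually exceeds $t^{-1/2}$, so the hypothesis holds.

### C. The obstruction for faster growth

We now allow any admissible $f$ and any eternally collapsing star, with no slowness assumption. By Proposition 1 its core has $k=1$. By shrinking the ball we may assume $\chi_0<\pi/2$.

**Proposition 2.** *Every eternally collapsing star satisfies*

$$
a\sqrt F\,\sin^3\chi_0\le2M \tag{23}
$$

*at all times. Consequently $n\le2$.*

*Proof.* Write the Einstein-frame metric as $\hat g=-A\,du\,dv+r^2d\Omega^2$, with $v$ increasing along outgoing rays. Define the Misner–Sharp mass $\hat m$ by $1-2\hat m/r=-4r_{,u}r_{,v}/A$. The spherical Einstein equations give the standard identities [16]

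$$
\left(\frac{r_{,v}}A\right)_{,v}=-\frac{r\hat T_{vv}}{2A},\qquad\hat m_{,v}=\frac{r^2}A\left(\hat T_{uv}\,r_{,v}-\hat T_{vv}\,r_{,u}\right).
$$

Since $U\ge0$, each term of (6) obeys the dominant energy condition. Thus $\hat T_{vv}\ge0$ and $\hat T_{uv}\ge0$.

Follow an outgoing ray from the sphere $\chi=\chi_0$. It eventually lies in the Schwarzschild region, where $F=1$, $\hat m=M$, $r>2M$ and $r_{,v}>0$. By the first identity, $r_{,v}>0$ along the whole ray. By the second, $\hat m$ is nondecreasing wherever $2\hat m\le r$.

In the core, $\hat g$ is a closed FLRW metric with scale factor $\hat a=a\sqrt F$. At the start of the ray, therefore,

$$
r=\hat a\sin\chi_0,\qquad2\hat m\ge\hat a\sin^3\chi_0 .
$$

If $2\hat m<r$ along the whole ray, the initial value of $\hat m$ is at most $M$. Otherwise there is a last point with $2\hat m=r$. At that point $r\le2M$, so the initial value of $r$ is also at most $2M$. In both cases (23) follows.

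For $k=1$ we have

$$
\frac{d^2(a^2)}{dt^2}=\frac{a^2R}3-2 .
$$

Since $a^2$ stays positive for all time, $\limsup a^2R\ge6$. Hence there is a sequence of times tending to infinity with $a^2R\ge6-o(1)$, and along it $R\to\infty$. By (5), on this sequence

$$
a^2F\ge(6-o(1))\,n\alpha R^{n-2}.
$$

For $n>2$ this contradicts (23). $\square$

This completes the proof of the theorem.

## VII. Discussion and concluding remarks

We have shown that a homogeneous core in $f(R)$ gravity can reach unbounded density over an infinite time while remaining visible from an exact Schwarzschild exterior. The main features are as follows.

- **Sharp threshold.** Among admissible theories, such stars exist exactly for $1<n\le2$. For $n=2$, the proof of Proposition 2 also gives the necessary bound $M\ge\sqrt{3\alpha}\,\sin^3\chi_0$. Every exponent fitted to $R^{1+\beta}$ in [11] has $\beta>1$, so no admissible theory with that growth has such a star.

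- **Necessary structure.** Both of our departures from the geometry of [11] are forced. The strong energy condition requires a closed core, and the junction conditions require an envelope. With these changes, the contraction law of [11] is realized in Starobinsky gravity for every $\alpha>0$ and every mass.

- **Physical quantities.** The core has Misner–Sharp mass $\frac12a(1+\dot a^2)\sin^3\chi_0\to0$ and compactness tending to $\sin^2\chi_0<1$. Vanishing mass without trapping is the behaviour envisaged for eternally collapsing objects in [3]. The outer surface stays at a fixed radius close to $9M/4$.

- **End state.** The curvature is unbounded but finite at every finite time. For $a\propto1/\ln t$, no freely falling observer or light ray meets a singularity.

The theorem concerns existence, and it has two limitations. First, the envelope is anisotropic and under radial tension, and most of the mass lies in its static outer layer. Its stress tensor obeys all the energy conditions, but we have not derived it from a microscopic matter model. Second, we make no claim of dynamical stability. The sound-speed criterion does not imply stability, and Einstein static universes are generically unstable in $f(R)$ gravity [17]. Whether a perfect-fluid envelope is possible, and whether any such star is stable, remain open.

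## References

[1] T. P. Sotiriou and V. Faraoni, Rev. Mod. Phys. **82**, 451 (2010).

[2] A. A. Starobinsky, Phys. Lett. B **91**, 99 (1980).

[3] A. Mitra, Found. Phys. Lett. **13**, 543 (2000); A. Mitra and N. K. Glendenning, Mon. Not. R. Astron. Soc. **404**, L50 (2010).

[4] N. Deruelle, M. Sasaki and Y. Sendouda, Prog. Theor. Phys. **119**, 237 (2008); J. M. M. Senovilla, Phys. Rev. D **88**, 064015 (2013).

[5] R. Goswami, A. M. Nzioki, S. D. Maharaj and S. G. Ghosh, *Collapsing spherical stars in f(R) gravity*, arXiv:1409.2371.

[6] A. Casado-Turrión, Á. de la Cruz-Dombriz and A. Dobado, *Is gravitational collapse possible in f(R) gravity?*, arXiv:2202.04439.

[7] S. Chakrabarti, A. Ganguly, R. Gannouji and C. Singha, *Oppenheimer–Snyder collapse in metric f(R) gravity: constraints from generalized Vaidya exteriors*, arXiv:2604.08806.

[8] S. Chowdhury, K. Pal, K. Pal and T. Sarkar, *Collapse in f(R) gravity and the method of R matching*, arXiv:1909.04411.

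[9] S. Chakrabarti, R. Goswami, S. Maharaj and N. Banerjee, *Conformally flat collapsing stars in f(R) gravity*, arXiv:1808.06545.

[10] Z.-X. Zhang, C. Lan and Y.-G. Miao, *No-go theorem for singularity resolution*, arXiv:2604.00204. See also *Causal structure of regular black holes formed by gravitational collapse in asymptotically safe gravity*, arXiv:2612.19681.

[11] A. Jaiswal, R. Kumar, S. K. Srivastava and M. Govender, *An eternal gravitational collapse in f(R) theory of gravity and their astrophysical implications*, arXiv:2311.17377.

[12] A. Jaiswal, R. Kumar, S. K. Srivastava and S. K. J. Pacif, Eur. Phys. J. C **83**, 490 (2023).

[13] R. Goswami, N. Goheer and P. K. S. Dunsby, arXiv:0804.3528; N. Goheer, R. Goswami and P. K. S. Dunsby, arXiv:0809.5247.

[14] J. P. S. Lemos and O. B. Zaslavskii, Phys. Rev. D **76**, 084030 (2007).

[15] H. Andréasson, Commun. Math. Phys. **274**, 409 (2007).

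[16] S. A. Hayward, Phys. Rev. D **53**, 1938 (1996).

[17] S. S. Seahra and C. G. Böhmer, *Einstein static universes are unstable in generic f(R) models*, arXiv:0901.0892.
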